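\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cE}{\mathcal{E}}

\title{Strong Unique Continuation and Size Estimates for Composites with Junctions and Touching Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem of estimating the volume of an unknown defect in a composite conductor from one boundary measurement is studied. The background conductivity is scalar and piecewise Lipschitz, with arbitrary finite contrast. Its interfaces may meet in curvilinear edges and vertices. In three dimensions two analytic interfaces may also be tangent in any manner, so that inclusions may touch to any order. Our main result is strong unique continuation at every point of such a composite, together with a doubling inequality which is uniform in the center and the radius. For discontinuous conductivities in dimension at least three, this was known for a single regular interface. It implies a H\"older type size estimate for an arbitrary measurable defect, which may meet the interfaces and their singular points.
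\end{abstract}

\section{Introduction}
We begin with two assumptions and with the direct and inverse problems. The background is easier to describe once these are in place.

\medskip
\noindent{\it Assumption 1:} $\Omega\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain, and $S$ is a relatively closed subset of $\Omega$ of measure zero. The real function $\gamma$ is locally Lipschitz in $\Omega\setminus S$ and satisfies there
$$
\Lambda_0^{-1}\le\gamma\le\Lambda_0,\qquad|\nabla\gamma|\le\Lambda_0 .
$$

\noindent{\it Assumption 2:} $D$ is a measurable subset of $\Omega_d:=\{x\in\Omega:\dist(x,\partial\Omega)>d\}$, where $d>0$. The measurable function $\tilde\gamma$ takes values in $[\Lambda_0^{-1},\Lambda_0]$ and equals $\gamma$ outside $D$. Either $\tilde\gamma-\gamma\ge\Lambda_0^{-1}$ on all of $D$, or $\gamma-\tilde\gamma\ge\Lambda_0^{-1}$ on all of $D$.

\medskip
For a current $g\in L^2(\partial\Omega)\setminus\{0\}$ of mean zero, let $u\in H^1(\Omega)$ solve
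\begin{equation}\label{eq:pde}
\dv(\gamma\nabla u)=0\quad\text{in }\Omega
\end{equation}
with $\gamma\partial_\nu u=g$ on $\partial\Omega$. Let $\tilde u$ solve the same problem for $\tilde\gamma$. The powers needed to maintain the current are $W_0=\int_{\partial\Omega}gu$ and $W=\int_{\partial\Omega}g\tilde u$.

\medskip
\noindent{\it The Inverse Problem:} Given $\gamma$, $g$ and the single number $W$, estimate the volume $|D|$.

\medskip
The gap $|W-W_0|$ is comparable to $\int_D|\nabla u|^2$ (Kang--Seo--Sheen \cite{KSS}). So the question is how small $\nabla u$ can be on a set of given measure. A bound of $|D|$ by a power of the gap is impossible if $\nabla u$ vanishes to infinite order at a point of $\Omega_d$. The problem therefore leads to strong unique continuation.

We next review earlier work. For Lipschitz conductivities, Garofalo--Lin \cite{GL} proved the doubling inequality, and Alessandrini--Rosset--Seo \cite{ARS} deduced size estimates for measurable $D$. Strong unique continuation has recently been extended to $C^{1/2}$ scalar conductivities \cite{Half}. In the plane, where unique continuation needs no regularity of the coefficients, discontinuous backgrounds were treated by Nguyen--Wang \cite{NW}.

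For a jump across one regular interface in any dimension, there are Carleman estimates (\cite{LRR}, \cite{LRL}) and propagation of smallness (\cite{FLVW}, \cite{CW}). The resulting size estimates of Francini--Lin--Vessella--Wang \cite{FLVW} require $D$ to be fat or to stay away from the interface. Strong unique continuation at an interface is listed as an open problem in \cite[Section 10.4.3]{Lerner}. The closest work to ours is that of Dai--Francini--Vessella \cite{DFV}. They proved it, with a doubling inequality, for a scalar conductivity and one $C^{1,1}$ interface, as a first step toward size estimates for measurable defects.

A real composite has more than one regular interface. Grains meet along edges and at vertices, and inclusions touch, as in the setting of Li--Vogelius \cite{LV}. In this paper we solve both problems for such composites. The third assumption describes them.

\begin{definition}{\rm(Junction Point)}
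A point $x_0\in\Omega$ is a junction point if a $C^{1,1}$ diffeomorphism of a neighborhood of $x_0$ maps $x_0$ to $0$ and maps $S$ into a finite, possibly empty, union of hyperplanes through $0$.
\end{definition}

\begin{definition}{\rm(Contact Point)}
A point $x_0\in\Omega$ is a contact point if, after a rigid motion taking it to $0$, the set $S$ is contained near $0$ in the union of two analytic graphs
$$
\Gamma_i=\{x_n=f_i(x')\},\qquad f_i(x')=O(|x'|^2)\qquad(i=1,2),
$$
with $\eta:=f_2-f_1\not\equiv0$. Let $m$ be the order of $\eta$ at $0$. Only when $n\ge4$, we also require $|\eta(x')|\ge c|x'|^m$ for some $c>0$.
\end{definition}

\noindent{\it Assumption 3:} Every point of $\Omega$ is a junction point or a contact point.

\medskip
\noindent{\it Remark:}
(i) Assumption 3 holds, in every dimension, for all finite polyhedral partitions and their $C^{1,1}$ images.

\noindent(ii) For $n=3$ it holds for any two analytic surfaces, whatever their relative position. It also holds for any finite family of disjoint inclusions with analytic boundaries, since at most two of these boundaries pass through a point. The inclusions may touch at points or along singular curves, to any order.

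\noindent(iii) We do not treat tangencies involving three or more hypersurfaces, or general contact for $n\ge4$.

\begin{theorem}{\rm(Main Theorem)}\label{main}
Let Assumptions 1 and 3 hold, and let $u\in H^1(\Omega)$ solve \eqref{eq:pde}.
\begin{enumerate}
\item If $x_0\in\Omega$ and $\|u\|_{L^2(B_s(x_0))}=O(s^l)$ as $s\to0$ for every $l$, then $u\equiv0$.
\item For $d>0$ and $\mathcal F\ge1$ there are $C,p>1$, depending only on $\Omega,\gamma,d,\mathcal F$, with the following property. If $\|\nabla u\|_{L^2(\Omega)}\le\mathcal F\|\nabla u\|_{L^2(\Omega_d)}$, then
\begin{gather}
\int_{B_{2s}(x)}|\nabla u|^2\le C\int_{B_s(x)}|\nabla u|^2\qquad(x\in\Omega_d,\ 0<s\le d/2),\label{eq:doubling}\\
|D|^p\int_\Omega|\nabla u|^2\le C\int_D|\nabla u|^2\qquad(D\subset\Omega_d\text{ measurable}).\label{eq:small}
\end{gather}
\end{enumerate}
\end{theorem}

The constants are obtained by compactness and are not explicit.

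The main difficulty lies at the contact points. The gap between $\Gamma_1$ and $\Gamma_2$ closes faster than a dilation does. Hence a Carleman weight whose gradient is tangent to both surfaces loses convexity. We construct a weight for which this loss is confined to a thin tubular neighborhood, and we show that a solution cannot concentrate there.

The paper is organized as follows. Section 2 contains a key identity and a Carleman inequality with an error term. Section 3 estimates that term. Section 4 proves part 1 of the Main Theorem, and Section 5 proves part 2. The size estimate is given in Section 6. The weight is constructed in the Appendix.

\section{Key identity and a Carleman inequality}
We use two standard facts. First, by the inequalities of Caccioppoli and Meyers \cite{Meyers}, there is $q>2$ such that solutions satisfy
\begin{equation}\label{eq:meyers}
\|\nabla u\|_{L^q(B_1)}\le C\|\nabla u\|_{L^2(B_2)},\qquad
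\|u\|_{W^{1,q}(B_1)}\le C\|u\|_{L^2(B_2)},
\end{equation}
and the rescaled inequalities on other balls. We put $\varsigma=1/2-1/q$.

Second, a solution which vanishes on an open set vanishes in $\Omega$. Away from $S$ this is the theorem of Aronszajn--Krzywicki--Szarski \cite{AKS} for Lipschitz coefficients. If $u=0$ on one side of a single interface, then $u$ also solves the equation whose coefficient is a Lipschitz extension of $\gamma$ from the other side, and \cite{AKS} applies again. The intersections of the hypersurfaces in our two definitions have dimension at most $n-2$, so they disconnect no ball.

Until the end of Section 4 we work near a point $x_0=0$. We enlarge $S$ there to the full union of the hypersurfaces in the relevant definition. The following proposition is proved in the Appendix.

\begin{proposition}{\rm(Adapted Squared Distance)}\label{prop:psi}
Near $0$ there are a closed set $Y$, functions $a,b$ with values in some interval $[0,M]$, and a unit vector field $\be\perp\be_n$, with the following properties. Here $d_Y=\dist(\cdot,Y)$.
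\begin{enumerate}
\item At a junction point, $Y=\emptyset$ and $a=b=0$. At a contact point, $Y$ is a finite union of sets $Y_j$. For each $Y_j$ there is a unit vector $\nu_j$, equal or orthogonal to $\be_n$, such that for some $\delta_0>0$
$$
|\nu_j\cdot(x-y)|\le C(|x|+|y|)^{\delta_0}|x-y|\qquad(x,y\in Y_j).
$$
\item Outside $Y$, the functions $a,b$ are locally Lipschitz and $|\nabla a|+|\nabla b|\le C/d_Y$. If $s\ge0$ and $d_Y(x)\ge|x|^{1+s}$, then $a(x)\le s$ and $b(x)\le s$.
\item For every $\epsilon>0$ there is a $C^{1,1}$ function $\Psi$ on a neighborhood of $0$, with $\Psi(0)=0$, whose gradient is tangent to each hypersurface of $S$, and which satisfies almost everywhere
\begin{gather}
|\nabla\Psi-x|+|\nabla^2\Psi\,x-x|\le\epsilon|x|,\label{eq:psi1}\\
|\nabla^2\Psi-I-a\,\be\otimes\be-b\,\be_n\otimes\be_n|\le\epsilon.\label{eq:psi2}
\end{gather}
\end{enumerate}
\end{proposition}

For $\beta>0$ and $\tau\ge1$ set
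$$
\rho=(2\Psi)^{1/2},\qquad\phi=\tau\rho^{-\beta}/\beta,\qquad h=\tau\rho^{-\beta-2},\qquad k=|\nabla\phi|.
$$
Then $\nabla\phi=-h\nabla\Psi$ and, for small $\epsilon$,
\begin{equation}\label{eq:sizes}
\rho\asymp|x|,\qquad k\asymp\tau|x|^{-1-\beta},\qquad k^2/h\asymp\tau|x|^{-\beta},\qquad|\nabla k|\le Ck/|x|.
\end{equation}
For a locally Lipschitz function $\mu$ we write
$$
L=\gamma^{-1}\dv\gamma\nabla,\quad P=L+k^2,\quad T=-2\nabla\phi\cdot\nabla-\mu,\quad\cE(v)=|\nabla v|^2+k^2v^2 .
$$
Since $\nabla\phi$ is tangent to $S$, the distribution $L\phi$ has no part carried by $S$. It is the function $\Delta\phi+\nabla\log\gamma\cdot\nabla\phi$. The same applies to any smooth function of $\rho$.

We call a real function $v\in H^1$ \emph{admissible} if it has compact support in a small punctured neighborhood of $0$ and $Lv\in L^2$.

\begin{lemma}{\rm(Key Identity)}
For admissible $v$,
\begin{equation}\label{eq:key}
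\begin{aligned}
\int\gamma\,Pv\,Tv=\int\gamma\big[&2\nabla^2\phi(\nabla v,\nabla v)+2\nabla^2\phi(\nabla\phi,\nabla\phi)v^2\\
&+(L\phi-\mu)(k^2v^2-|\nabla v|^2)+v\nabla\mu\cdot\nabla v\big].
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla v$ may be singular at edges, we obtain the Rellich identity by an inner variation. The function $v$ minimizes $w\mapsto\int\gamma(|\nabla w|^2+2wLv)$ among compactly supported $H^1$ functions. Let $\Phi_s$ be the flow of $\nabla\phi$, which is Lipschitz near the support of $v$. It preserves $S$, so $\gamma\circ\Phi_s$ is Lipschitz in $s$ outside $S$. For $w=v\circ\Phi_{-s}$,
$$
\int\gamma|\nabla w|^2=\int(\gamma\circ\Phi_s)\,|(D\Phi_s)^{-T}\nabla v|^2\det D\Phi_s .
$$
The quotients $(D\Phi_s-I)/s$ are bounded and converge in measure to $\nabla^2\phi$. Differentiation at $s=0$ gives
$$
-2\int\gamma\,Lv\,\nabla\phi\cdot\nabla v=\int\gamma\big[2\nabla^2\phi(\nabla v,\nabla v)-L\phi\,|\nabla v|^2\big].
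$$
Integration by parts gives
\begin{align*}
-\int\gamma\mu vLv&=\int\gamma\big[\mu|\nabla v|^2+v\nabla\mu\cdot\nabla v\big],\\
-2\int\gamma k^2v\nabla\phi\cdot\nabla v&=\int\gamma\big[2\nabla^2\phi(\nabla\phi,\nabla\phi)+k^2L\phi\big]v^2 .
\end{align*}
Adding these three identities and the term $-\int\gamma\mu k^2v^2$, we obtain \eqref{eq:key}.
\end{proof}

\begin{proposition}{\rm(Carleman Inequality)}\label{prop:carl}
Let $0<\delta<\beta$, and set $U=\{d_Y\le2|x|^{1+\beta-\delta}\}$. If $\epsilon$ and then the neighborhood are small enough, then for all $\tau\ge1$ and all admissible $v$,
\begin{equation}\label{eq:carl}
\int\big(h\,\cE(v)+|Pv|^2\big)\le C\int|e^\phi L(e^{-\phi}v)|^2+C\int_Uh\,\cE(v).
\end{equation}
If $\beta=2M+1$, the last term can be omitted.
\end{proposition}

\begin{proof}
We have $\nabla^2\phi=h[(\beta+2)\nabla\rho\otimes\nabla\rho-\nabla^2\Psi]$ and $\nabla\rho=x/|x|+O(\epsilon)$. By \eqref{eq:psi1} and \eqref{eq:psi2}, for $|x|\le\epsilon$,
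\begin{gather*}
\nabla^2\phi\ge-h\big(1+\max(a,b)+O(\epsilon)\big),\qquad
\nabla^2\phi(\nabla\phi,\nabla\phi)=hk^2\big(\beta+1+O(\epsilon)\big),\\
L\phi=h\big(\beta+2-n-a-b+O(\epsilon)\big).
\end{gather*}
Take $\mu=h\big(\beta+4-n+c-\omega(a+b)\big)$, where the constant $c$ and the function $0\le\omega\le1$ are chosen below. Apart from its last term, the bracket in \eqref{eq:key} is at least
\begin{equation}\label{eq:form}
\begin{aligned}
&h\big[c+(1-\omega)(a+b)-2\max(a,b)\big]|\nabla v|^2\\
&\qquad+h\big[2\beta-c-(1-\omega)(a+b)\big]k^2v^2-C\epsilon h\,\cE(v).
\end{aligned}
\end{equation}

\noindent{\it Case 1: General $\beta$.} Take $c=2\beta-\delta$ and $\omega=\min\{1,(d_Y|x|^{-1-\beta+\delta}-1)_+\}$. Outside $U$ we have $\omega=1$ and $a,b\le\beta-\delta$. So both square brackets in \eqref{eq:form} are at least $\delta$ there. They are bounded on $U$. By property 2 and \eqref{eq:sizes},
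$$
|\nabla\mu|\le Ch|x|^{-1-\beta+\delta}\le Chk|x|^\delta .
$$

\noindent{\it Case 2: $\beta=2M+1$.} Take $c=\beta$ and $\omega=0$. Both square brackets are at least $1$ everywhere, and $|\nabla\mu|\le Chk|x|^\beta$.

\medskip
In either case the term $v\nabla\mu\cdot\nabla v$ is absorbed near $0$. Hence $\int\gamma\,Pv\,Tv\ge C^{-1}\int h\,\cE(v)-C\int_Uh\,\cE(v)$, and the last term is absent in Case 2. Finally,
$$
Pv+Tv=e^\phi L(e^{-\phi}v)+(L\phi-\mu)v,\qquad|(L\phi-\mu)v|^2\le C|x|^\beta h\,\cE(v).
$$
Since $|Pv+Tv|^2\ge|Pv|^2+2Pv\,Tv$, the inequality follows.
\end{proof}

\section{The tubular neighborhood of $Y$}
At a junction point $U$ is empty. In this section $0$ is a contact point. On the scale $1/k$ the operator $P$ is close to a Helmholtz operator for a layered medium, with the same wave number in every layer. Such a medium has no guided waves. The next lemma is a quantitative form of this fact, in the spirit of the estimates of Agmon--H\"ormander \cite{AH}.

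\begin{lemma}{\rm(Layered Media)}\label{lem:layer}
Let $\gamma_0=\gamma_0(x_n)\in[\Lambda_0^{-1},\Lambda_0]$ be piecewise constant with at most two jumps. Let $R\ge1$, and let $w\in H^1(\R^n)$ be supported in $B_R$ and satisfy
$$
\dv(\gamma_0\nabla w)+\gamma_0w=\dv F+G .
$$
If the normal of a hyperplane $H$ is equal or orthogonal to $\be_n$, then
$$
\int_Hw^2\le CR^{-1/3}\big(\|w\|_{H^1}^2+R^2\|F\|_{L^2}^2+R^2\|G\|_{L^2}^2\big).
$$
\end{lemma}

\begin{proof}
Use orthonormal coordinates $(z,y)$ with $z$ normal to $H$. Then $\gamma_0=\gamma_1(z)\gamma_2(y)$, where one factor is $1$. By the spectral theorem, the nonnegative operator $-\gamma_2^{-1}\dv_y\gamma_2\nabla_y$ on $L^2(\gamma_2dy)$ is unitarily equivalent to multiplication by a function $\xi^2$. The equation becomes a family of ordinary differential equations
$$
(\gamma_1\hat w'-f)'+\gamma_1(1-\xi^2)\hat w=(1+\xi^2)^{1/2}f_0,
$$
where the total $L^2$ norms of $f$ and $f_0$ are at most $C(\|F\|_{L^2}+\|G\|_{L^2})$. With norms now taken in $L^2(dz)$, put
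$$
\mathcal M^2=\|\hat w'\|^2+(1+\xi^2)\|\hat w\|^2+R^2\|f\|^2+R^2\|f_0\|^2 .
$$
It suffices to prove $\sup_z|\hat w|^2\le CR^{-1/3}\mathcal M^2$ and to integrate over the spectral variable.

If $1-\xi^2\le R^{-2/3}$, testing the equation with $\hat w$ gives $\|\hat w'\|^2\le CR^{-2/3}\mathcal M^2$. We then use $\sup|\hat w|^2\le2\|\hat w\|\|\hat w'\|$.

Otherwise let $\kappa=(1-\xi^2)^{1/2}\in(R^{-1/3},1]$. In each layer, $V=(\gamma_1\hat w'-f,\ \gamma_1\kappa\hat w)$ satisfies
$$
V'=\kappa(-V_2,V_1)+O(|f|+|f_0|),
$$
so $\big||V|'\big|\le C(|f|+|f_0|)$. At a jump of $\gamma_1$, the number $|V|$ changes by a bounded factor. On $(-R-1,-R)$ we have $V=(-f,0)$. Therefore
$$
\kappa\sup|\hat w|\le CR^{1/2}(\|f\|+\|f_0\|)\le CR^{-1/2}\mathcal M,
$$
which gives the claim.
\end{proof}

Fix $\delta_1>0$ with $9\delta_1\le\delta_0$ and $9\delta_1\le\varsigma(1-9\delta_1)$.

\begin{proposition}{\rm(Non-concentration)}\label{prop:noncon}
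Let $0<\delta\le\min(\delta_1,\beta/18)$. Let $u$ solve \eqref{eq:pde}, let $s>0$ be small, and put $\tau=s^{-\delta}$ and $v=e^\phi u$. Then, with $C$ independent of $s$,
$$
\int_{U\cap\{\rho<s\}}h\,\cE(v)\le Cs^\delta\int_{\{\rho<2s\}}\big(h\,\cE(v)+|Pv|^2\big).
$$
\end{proposition}

\begin{proof}
Fix $y$ with $0<\rho(y)<s$ and put $R=|y|^{-9\delta}$. By \eqref{eq:sizes} and $18\delta\le\beta$,
\begin{equation}\label{eq:R}
R/k(y)\le C|y|/R,\qquad R^2h(y)/k(y)^2\le C .
\end{equation}
We pass to the variable $k(y)(x-y)$ and work in $B_{2R}$. There $k/k(y)=1+O(1/R)$. In particular $\phi$ has bounded oscillation on balls of radius $2$, so the second inequality of \eqref{eq:meyers} holds for $v$ on such balls.

Each $\Gamma_i\cap B_{2R}$ lies in a horizontal slab of thickness $C|y|R$. Outside these two slabs $|\gamma-\gamma_0|\le C/R$, for some $\gamma_0$ as in Lemma \ref{lem:layer}. By H\"older's inequality and \eqref{eq:meyers} on unit balls, the $L^2$ norm of $|\nabla v|+|v|$ over the part of the slabs in $B_R$ is at most
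$$
C(|y|R)^\varsigma\|v\|_{L^2(B_{2R})}\le CR^{-1}\|v\|_{L^2(B_{2R})}.
$$
Let $\chi\in C_0^\infty(B_R)$ equal $1$ on $B_{R/2}$, with $|\nabla\chi|\le C/R$. Then $w=\chi v$ satisfies the equation of Lemma \ref{lem:layer} with
\begin{align*}
F&=\chi(\gamma_0-\gamma)\nabla v+\gamma_0v\nabla\chi,\\
G&=\gamma\nabla\chi\cdot\nabla v+\chi\big(\gamma_0-\gamma k^2/k(y)^2\big)v+\chi\gamma\,Pv/k(y)^2 .
\end{align*}
Here $Pv$ denotes the original function, written in the new variable. Thus
$$
R\|F\|_{L^2}+R\|G\|_{L^2}\le C\|v\|_{H^1(B_{2R})}+CR\,k(y)^{-2}\|Pv\|_{L^2(B_{2R})}.
$$

By property 1 of Proposition \ref{prop:psi}, the set $U\cap B_R$ is covered by a fixed number of slabs with normals $\nu_j$. Since $\tau\le C|y|^{-\delta}$, their thickness is at most
$$
C\big(k(y)|y|^{1+\beta-\delta}+|y|^{\delta_0}R\big)\le C|y|^{-2\delta}.
$$
We widen these slabs by a few units, integrate Lemma \ref{lem:layer} across them, and recover $\nabla v$ by \eqref{eq:meyers}. Note that $|y|^{-2\delta}R^{-1/3}=|y|^\delta$. Returning to the variable $x$ and using \eqref{eq:R}, we get
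$$
\int_{U\cap B(y,R/4k(y))}h\,\cE(v)\le C|y|^\delta\int_{B(y,2R/k(y))}\big(h\,\cE(v)+|Pv|^2\big).
$$
The radii are $o(|y|)$, and they are comparable for balls which meet. So we can cover $\{0<\rho<s\}$ by the smaller balls in such a way that the larger ones have bounded overlap. Summation completes the proof.
\end{proof}

\section{The order of decay of a flat solution}
We prove part 1 of the Main Theorem. Let $u$ vanish to infinite order at $0$. By Caccioppoli's inequality, each decay estimate for $u$ gives one for $\nabla u$. Define
$$
\beta^*=\sup\big\{\beta\ge0:\ \|u\|_{L^2(B_s)}\le\exp(-s^{-\beta})\text{ for all small }s\big\}.
$$
Passing first from flatness to exponential decay is a known device, see Regbaoui \cite{Reg}. So is the use of power weights which avoid the degrees of homogeneous solutions, see Jerison--Kenig \cite{JK}.

\medskip
\noindent{\it Step 1: $\beta^*>0$.}

At both kinds of points there is a function $\gamma_0\in[\Lambda_0^{-1},\Lambda_0]$, homogeneous of degree zero, with
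\begin{equation}\label{eq:cone}
\int_{B_s}|\gamma-\gamma_0|\le Cs^{n+1}.
\end{equation}
Indeed, $S\cap B_s$ is within $Cs^2$ of the tangent hyperplanes at $0$, and $\gamma$ is Lipschitz on each cell of a junction and on the two regions above and below both graphs at a contact point.

Write the eigenvalues of $-\gamma_0^{-1}\dv\gamma_0\nabla$ on the unit sphere as $\nu(\nu+n-2)$ with $\nu\ge0$. We call these $\nu$ the \emph{degrees} of $\gamma_0$. By the min-max principle, at most $C\tau^{n-1}$ degrees are less than $\tau\ge1$. So every unit interval of large numbers contains a $\tau$ at distance at least $c\tau^{1-n}$ from all degrees.

Conjugate $|x|^2\gamma_0^{-1}\dv\gamma_0\nabla$ by $|x|^\tau$, take the Fourier transform in $\log|x|$, and expand in eigenfunctions. The result is multiplication by
$$
(\tau+i\xi-\nu)(\tau+i\xi+\nu+n-2),
$$
whose modulus is at least $c\tau^{-n}(1+\xi^2+\nu^2)$. Its inverse therefore maps $H^{-1}$ of the cylinder to $H^1$ with norm at most $C\tau^n$. In terms of $\|f\|_\tau=\||x|^{1-\tau-n/2}f\|_{L^2}$, this gives
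\begin{equation}\label{eq:power}
\|\nabla w\|_\tau+\|w/|x|\|_\tau\le C\tau^{n+2}\big(\|F\|_\tau+\||x|G\|_\tau\big),
\end{equation}
whenever $\dv(\gamma_0\nabla w)=\dv F+G$ and the left side is finite.

Let $\chi\in C_0^\infty(B_{2s})$ be a standard cutoff equal to $1$ on $B_s$. Apply \eqref{eq:power} to $w=\chi u$, with
$$
F=\chi(\gamma_0-\gamma)\nabla u+\gamma_0u\nabla\chi,\qquad G=\gamma\nabla\chi\cdot\nabla u .
$$
On $B(x,2|x|/\tau)$ the weight is comparable to a constant. By \eqref{eq:cone}, the mean of $|\gamma-\gamma_0|$ there is at most $C\tau^n|x|$. Hence H\"older's inequality and \eqref{eq:meyers} give
$$
\|\chi(\gamma_0-\gamma)\nabla u\|_\tau\le C(\tau^ns)^\varsigma\|1_{B_{3s}}\nabla u\|_\tau .
$$
Take $\tau\in[s^{-c_0},s^{-c_0}+1]$, where $c_0>0$ is so small that $\tau^{n+2}(\tau^ns)^\varsigma\to0$ as $s\to0$. The contribution of $B_s$ to the right side of \eqref{eq:power} is then absorbed. The rest is at most $C\tau^{n+2}s^{-\tau-n/2}$. Thus $\|u\|_{L^2(B_{s/2})}\le C\tau^{n+2}2^{-\tau}$, and so $\beta^*\ge c_0$.

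\medskip
\noindent{\it Step 2: $\beta^*=\infty$.}

Suppose that $\beta^*<\infty$. Put $\delta=\min(\delta_1,\beta^*/40)$ and $\beta=\beta^*-\delta/2$, where $\delta_1=1$ at a junction point. Fix $\Psi$ as required by Proposition \ref{prop:carl}. For small $s$ let $\tau=s^{-\delta}$ and $v=e^\phi\chi(\rho/s)u$, where $\chi$ is smooth, equals $1$ on $[0,2]$ and vanishes on $[3,\infty)$.

The product of $v$ with a smooth function of $\rho$ vanishing near $0$ is admissible. Since $\beta<\beta^*$, this inner cutoff can be removed in the limit. So \eqref{eq:carl} holds for $v$, and all its terms are finite. The integral over $U\cap\{\rho<s\}$ is absorbed by Proposition \ref{prop:noncon}. What remains on the right comes from $\{s\le\rho\le3s\}$ and is at most $Cs^{-C}\exp(2\tau s^{-\beta}/\beta)$. Consequently
$$
\|u\|_{L^2(\{\rho<s/2\})}\le Cs^{-C}\exp\big(-(2^\beta-1)s^{-\beta-\delta}/\beta\big).
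$$
This gives $\beta^*\ge\beta+\delta>\beta^*$, a contradiction.

\medskip
\noindent{\it Step 3: Conclusion.}

Take $\beta=2M+1$, the corresponding $\Psi$, and a fixed small $s$. By Step 2, the inequality \eqref{eq:carl} without its last term applies to $v=e^\phi\chi(\rho/s)u$ for every $\tau\ge1$. Letting $\tau\to\infty$, we find that $u=0$ in $\{\rho<s\}$. Hence $u\equiv0$. \qed

\section{The remaining steps in the proof of the Main Theorem}
\noindent{\it The doubling inequality.}
We use compactness and a three annulus argument of the kind introduced by Simon \cite{Simon}. Suppose that the best constants in \eqref{eq:doubling} tend to infinity along solutions $u_j$ and centers $x_j\in\Omega_d$. Normalize $u_j$ to have mean zero and $\|\nabla u_j\|_{L^2(\Omega)}=1$. We pass to subsequences freely. Then $x_j\to x_0\in\Omega$, and $u_j$ converges in $H^1_{\rm loc}(\Omega)$ to a solution $u$. It is nonconstant because $\|\nabla u\|_{L^2(\Omega_d)}\ge1/\mathcal F$. Put
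$$
E_j(s)=\int_{B_s(x_j)}\gamma|\nabla u_j|^2,\qquad Q_j(s)=E_j(s)/E_j(s/2).
$$
To reach a contradiction, it suffices to bound $Q_j$ uniformly on the dyadic radii $2^{-l}d$, $l\ge0$. Let $\Gamma_i$ be the hypersurfaces of $S$ at $x_0$, and let $d_{ij}=\dist(x_j,\Gamma_i)$.

Consider radii $s_j\to0$ for which $Q_j(s_j)$ is bounded. The functions $\gamma(x_j+s_j\,\cdot)$ converge in $L^1_{\rm loc}$ to a conductivity $\gamma_\infty$ which is locally constant outside finitely many hyperplanes. Each $\Gamma_i$ contributes a hyperplane at distance $\lim d_{ij}/s_j$ from the origin, or none if this limit is infinite. In particular $\gamma_\infty$ satisfies Assumptions 1 and 3. Normalize the rescaled solutions to have mean zero and unit energy on $B_{1/2}$. They converge weakly in $H^1(B_1)$, and strongly in $H^1_{\rm loc}(B_1)$, to a nonconstant solution for $\gamma_\infty$.

Suppose further that each $d_{ij}/s_j$ tends to $0$ or to $\infty$. Then $\gamma_\infty$ is homogeneous, and its degrees lie in a countable set $\mathcal N$ which does not depend on the sequence. Indeed, at a junction point there are only finitely many possible $\gamma_\infty$. At a contact point $\gamma_\infty$ is constant on two half-spaces, and even and odd reflection show that its degrees are integers.

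Let $\Theta$ not be of the form $2^{2\nu+n-2}$ with $\nu\in\mathcal N$. We claim that there is $\epsilon>0$ such that
\begin{equation}\label{eq:neck}
Q_j(s)\le\Theta\ \Longrightarrow\ Q_j(s/2)\le\Theta
\end{equation}
whenever $j>1/\epsilon$, $s<\epsilon$, and $d_{ij}/s\notin[\epsilon,1/\epsilon]$ for all $i$. If not, we obtain a limit with homogeneous $\gamma_\infty$ whose energy satisfies
$$
E(1)/E(1/2)\le\Theta\le E(1/2)/E(1/4).
$$
Separation of variables gives $E(s)=\sum c_\nu s^{2\nu+n-2}$ with $c_\nu\ge0$. By the equality case of the Cauchy--Schwarz inequality, only one term is present. Then $\Theta=2^{2\nu+n-2}$, which was excluded.

We may assume that there are dyadic radii $d=\ell^0_j,\ell^1_j,\dots,\ell^I_j$, with $\ell_j^{\iota+1}/\ell_j^\iota\to0$, such that each sequence $(d_{ij})_j$ is zero or is comparable to one of $\ell^1_j,\dots,\ell^I_j$. Suppose that $Q_j$ is uniformly bounded on the dyadic radii $s\ge K\ell_j^\iota$, where $K$ is a power of $2$. This holds for $\iota=0$ and $K=1$.

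The limit at the scale $K\ell^\iota_j$ is a nonconstant solution; for $\iota=0$ it is a rescaling of $u$. By part 1 and Poincar\'e's inequality, its gradient does not vanish to infinite order at the origin. So its ratio $Q$ is finite at every radius, and $\liminf_lQ(2^{-l})<\infty$. Choose $\Theta$ as above and larger than this lower limit, and take the corresponding $\epsilon$. Then choose a very large $l$ with $Q(2^{-l})<\Theta$.

By convergence, $Q_j$ is bounded on the dyadic radii between $K\ell_j^\iota$ and $2^{-l}K\ell^\iota_j$. At the last of these it is at most $\Theta$ for large $j$. Now \eqref{eq:neck} carries this bound down to $K'\ell_j^{\iota+1}$ for a constant $K'$, or to all smaller dyadic radii if $\iota=I$. Induction on $\iota$ proves \eqref{eq:doubling}.

\medskip
\noindent{\it The estimate on measurable sets.}
This part follows \cite{GL} and \cite{ARS}. Apply \eqref{eq:doubling} with $d/2$ in place of $d$, and cover $\Omega_d$ by finitely many small cubes $K$. By \eqref{eq:doubling} and \eqref{eq:meyers}, the function $w=|\nabla u|^2$ satisfies a reverse H\"older inequality, with exponent $q/2$ and a uniform constant, on all subcubes of each $K$. By Coifman--Fefferman \cite{CF} it is then an $A_p$ weight for some $p>1$. In particular
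$$
\Big(\int_Kw\Big)\Big(\int_Kw^{-1/(p-1)}\Big)^{p-1}\le C .
$$
Also $\int_Kw\ge C^{-1}\int_\Omega w$. Otherwise a limit of normalized solutions, as above, would be constant on $K$ but not on $\Omega_d$. H\"older's inequality gives
$$
|D|^p\le\Big(\int_Dw\Big)\Big(\int_{\Omega_d}w^{-1/(p-1)}\Big)^{p-1},
$$
and \eqref{eq:small} follows. \qed

\section{Size estimate for $D$ given $W$}
We return to the inverse problem.

\begin{theorem}{\rm(Size Estimate)}
Let Assumptions 1, 2 and 3 hold, and let $\|g\|_{L^2(\partial\Omega)}\le\mathcal F_0\|g\|_{H^{-1/2}(\partial\Omega)}$. There are $C,p>1$, depending only on $\Omega,\gamma,\Lambda_0,d,\mathcal F_0$, such that
$$
C^{-1}\Big|\frac{W-W_0}{W_0}\Big|^{q/(q-2)}\le|D|\le C\Big|\frac{W-W_0}{W_0}\Big|^{1/p}.
$$
\end{theorem}

\begin{proof}
The number $W$ is the maximum of $2\int_{\partial\Omega}gv-\int_\Omega\tilde\gamma|\nabla v|^2$ over $v\in H^1(\Omega)$. It is also the minimum of $\int_\Omega\tilde\gamma^{-1}|J|^2$ over divergence free fields $J$ with normal trace $g$. Taking $v=u$ and $J=\gamma\nabla u$, we get the energy inequalities (cf.\ \cite{KSS}, \cite{ARS})
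$$
\int_D\frac\gamma{\tilde\gamma}(\tilde\gamma-\gamma)|\nabla u|^2\le W_0-W\le\int_D(\tilde\gamma-\gamma)|\nabla u|^2 .
$$
So $|W-W_0|/W_0$ is comparable to $\int_D|\nabla u|^2/\int_\Omega|\nabla u|^2$. The lower bound for $|D|$ follows from H\"older's inequality and \eqref{eq:meyers}.

The allowed currents with $\|g\|_{H^{-1/2}}=1$ form a compact subset of $H^{-1/2}(\partial\Omega)$. None of the corresponding solutions is constant on $\Omega_d$. Hence they satisfy the hypothesis of part 2 of the Main Theorem with a common $\mathcal F$, and \eqref{eq:small} gives the upper bound.
\end{proof}

\section{Appendix}
We prove Proposition \ref{prop:psi}. Constants in $O(\epsilon)$ do not depend on $\epsilon$, and it suffices to obtain \eqref{eq:psi1} and \eqref{eq:psi2} with $O(\epsilon)$ in place of $\epsilon$. Terms which are $o(1)$ as $x\to0$ are made $O(\epsilon)$ by shrinking the neighborhood. We first recall an extension theorem (see \cite[Chapter VI]{Stein}).

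\begin{theorem}[Whitney]
Let $K\subset\R^n$ be compact, and let $G:K\to\R^n$ satisfy
$$
|G(x)-G(y)|\le\epsilon|x-y|,\qquad|G(x)\cdot(x-y)|\le\epsilon|x-y|^2\qquad(x,y\in K).
$$
Then there is $\psi\in C^{1,1}(\R^n)$ with $\psi=0$ and $\nabla\psi=G$ on $K$, and with $|\nabla^2\psi|\le C_n\epsilon$.
\end{theorem}

Below, $\Gamma$ is a small compact piece of a $C^{1,1}$ submanifold through $0$, or of an arc $r\mapsto r\,\mathbf c(r^{\delta_0})$, $r\ge0$, with $\mathbf c$ analytic and $\mathbf c(0)\ne0$. Let $\Pi(x)$ be the projection onto its normal space. In both cases
\begin{equation}\label{eq:Pi}
|x|\,|\nabla_\Gamma\Pi|=o(1),\qquad|\Pi(x)(x-y)|\le C|x-y|^2/|x|\quad(x,y\in\Gamma).
\end{equation}

\begin{lemma}{\rm(Correction)}\label{lem:corr}
Let $Z$ be a compact set containing $0$, and let $\Psi\in C^{1,1}$. Suppose that $\bn=\Pi\nabla\Psi$ has Lipschitz constant $O(\epsilon)$ on $\Gamma$, and that
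\begin{equation}\label{eq:resid}
|\bn(x)|\le C\epsilon\dist(x,Z)\qquad(x\in\Gamma).
\end{equation}
Then there is $\psi$ with $\nabla^2\psi=O(\epsilon)$, vanishing with its gradient on $Z$, such that $\nabla(\Psi+\psi)$ is tangent to $\Gamma$.
\end{lemma}

\begin{proof}
Apply Whitney's theorem with $G=-\bn$ on $\Gamma$ and $G=0$ on $Z$. For one point in each set, its hypotheses follow from \eqref{eq:resid}. For two points of $\Gamma$, they follow from the Lipschitz bound, from \eqref{eq:Pi}, and from $|\bn(x)|\le C\epsilon|x|$.
\end{proof}

\noindent{\it Junction points.}
Pull back all intersections of the hyperplanes, including the hyperplanes themselves, by the diffeomorphism. List them, together with $V_0=\{0\}$, as $V_0,V_1,\dots$ in order of nondecreasing dimension. Start from $\Psi=|x|^2/2$.

Suppose that $\nabla^2\Psi=I+O(\epsilon)$ and that $\nabla\Psi$ is tangent to $V_i$ for $i<l$. On $\Gamma=V_l$, the field $\bn$ has Lipschitz constant $O(\epsilon)$. It vanishes on $V_i\cap V_l$ for $i<l$, because this is an earlier member of the list. Since $\dist(x,V_i\cap V_l)\le C\dist(x,V_i)$ on $V_l$, we get \eqref{eq:resid} with $Z=\bigcup_{i<l}V_i$. Finitely many applications of Lemma \ref{lem:corr} complete the proof in this case.

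\medskip
\noindent{\it Contact points.}
Write $r=|x'|$, $t=|\log r|$ and $\zeta=x_n-f_1(x')$. A dot denotes $r\,d/dr$. We treat $n=3$ and describe the simplifications for $n\ne3$ at the end.

\medskip
\noindent{\it Step 1: The set $Y$ and the functions $a$ and $b$.}

Use polar coordinates $(r,\theta)$ for $x'$, with unit vectors $\be_r$ and $\be=\be_\theta$. The function $r^{-m}\eta$ is analytic in $(r,\theta)$ and is not identically zero at $r=0$. Apply the Weierstrass preparation theorem and Puiseux's theorem at each of its zeros on the circle $r=0$. We obtain finitely many roots $\theta=\alpha_j(r)+i\sigma_j(r)$, repeated according to multiplicity. Here $\alpha_j$ and $\sigma_j$ are real convergent power series in $r^{\delta_0}$, where $1/\delta_0$ is an integer, $\alpha_j(0)\in[0,2\pi)$ and $\sigma_j(0)=0$.

Let $\vartheta_j\in(-\pi,\pi]$ represent $\theta-\alpha_j(r)$. Then
\begin{equation}\label{eq:factor}
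\eta^2=r^{2m}\,\mathcal U\prod_jq_j,\qquad q_j=\sin^2(\vartheta_j/2)+\sinh^2(\sigma_j/2),
\end{equation}
where $\mathcal U$ is positive and analytic in $(r^{\delta_0},\theta)$. Let $c_{ij}$ and $s_j$ be the orders in $r$ of $\alpha_i-\alpha_j$ and of $\sigma_j$. Fix $\Lambda>0$ larger than all of these orders which are finite. Define
\begin{gather*}
\lambda_j=\frac{\log|\vartheta_j|}{\log r},\qquad a_j=\min(\lambda_j,\Lambda)_+,\qquad a=\max_ja_j,\\
\hat\eta^2=r^{2m}\prod_j(q_j+r^{2\Lambda}),\qquad\varpi=(\zeta^2+\hat\eta^2)^{1/2},\qquad\lambda=\frac{\log(\varpi/r)}{\log r},\qquad b=\lambda_+ .
\end{gather*}
If there are no roots, we set $a=0$. Let $Y$ be the union of $\Gamma_1$ and the closed vertical walls $\{\theta=\alpha_j(r)\}$.

Property 1 is clear. The function $b$ is bounded because $\hat\eta$ is bounded below by a power of $r$, and $b=0$ where $|\zeta|\ge r$. Since $m\ge2$, we have $|\nabla\hat\eta^2|\le C\hat\eta$ and $|\nabla^2\hat\eta^2|\le C$. Hence
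\begin{equation}\label{eq:varpi}
|\nabla\varpi^2|\le C\varpi,\qquad|\nabla^2\varpi^2|\le C .
\end{equation}
Property 2 now follows from $d_Y\le r|\vartheta_j|$ and $d_Y\le\varpi$.

We need two more facts about $a$. Put $c_1=0$ and $c_j=\max_{i<j}c_{ij}$. The first fact is
\begin{equation}\label{eq:tree}
a=\sum_j(a_j-c_j)_++O(1/t).
\end{equation}
To see this, write $a=a_1+\sum_{j\ge2}(a_j-\max_{i<j}a_i)_+$ and compare terms. If $\lambda_j\ge c_j+C/t$ with $C$ large and $c_j$ finite, the triangle inequality gives $\max_{i<j}a_i=c_j+O(1/t)$. Otherwise $a_i\ge a_j-O(1/t)$ for an $i<j$ with $c_{ij}=c_j$, and both terms are $O(1/t)$.

The second fact is
\begin{equation}\label{eq:mean}
\frac1{\vartheta_j}\int_0^{\vartheta_j}a(r,\alpha_j+\vartheta)\,d\vartheta=a_j(r,\theta)+O(1/t).
\end{equation}
Indeed, for $\theta'$ on the arc of integration,
$$
a_j(r,\theta)\le a(r,\theta')\le a_j(r,\theta)+\frac1t\sum_i\log_+\frac{|\vartheta_j(r,\theta)|}{|\vartheta_i(r,\theta')|},
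$$
and each logarithm has bounded mean.

\medskip
\noindent{\it Step 2: A first approximation of $\Psi$.}

Choose smooth functions $\kappa_j$ and $\kappa$ on $\R$ which vanish on $(-\infty,\epsilon/2]$ and are within $\epsilon$ of $(\min(s,\Lambda)-c_j)_+$ and of $s_+$, respectively. Let $\kappa_j$ be constant for large $s$. Set
$$
\Psi=\tfrac12|x|^2+\tfrac12\sum_j(r\vartheta_j)^2\kappa_j(\lambda_j)+\tfrac12\zeta^2\kappa(\lambda).
$$
Each added term has the form $\frac12y^2K$, with $y=r\vartheta_j$ or $y=\zeta$. On the support of $K$ we have $|y|\le r^{1+\epsilon/2}$ and $y\nabla^2y=o(1)$. There $\nabla y$ equals $\be_\theta+o(1)$ or $\be_n+o(1)$, respectively. By direct differentiation and \eqref{eq:varpi},
$$
|y||\nabla K|+y^2|\nabla^2K|\le C_\epsilon/t .
$$
So the gradient of the term is $o(r)$, and its Hessian is $K\nabla y\otimes\nabla y+o(1)$. Together with \eqref{eq:tree}, this shows that $\Psi\in C^{1,1}$ and that
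\begin{equation}\label{eq:H}
\nabla\Psi=x+O(\epsilon|x|),\qquad\nabla^2\Psi=I+a\,\be_\theta\otimes\be_\theta+b\,\be_n\otimes\be_n+O(\epsilon).
\end{equation}
We have $\be_\theta\cdot x=0$ and $b|x_n|\le br^{1+b}+Cr^2=o(r)$. Thus \eqref{eq:H} implies \eqref{eq:psi1} and \eqref{eq:psi2}.

The corrections of Lemma \ref{lem:corr} preserve \eqref{eq:H}. Since $a$, $b$ and $\be_\theta$ are continuous for $r>0$, mollification shows that the Hessian formula may be integrated along any Lipschitz curve in $\{r>0\}$. For each $\Gamma$ used below, \eqref{eq:H} gives $\Pi\nabla^2\Psi\,\mathbf t=O(\epsilon)$ for unit tangent vectors $\mathbf t$. By \eqref{eq:Pi}, the field $\bn$ then has Lipschitz constant $O(\epsilon)$. So only \eqref{eq:resid} has to be checked.

\medskip
\noindent{\it Step 3: Tangency to $\Gamma_1$.}

Let $\bx_j(r)\in\Gamma_1$ be the point above $(r,\alpha_j(r))$. We first make $\nabla\Psi$ tangent to the distinct arcs $\bx_j$, one after another. At each stage $Z$ consists of $0$ and the earlier arcs. Clearly $|\bn|\le C\epsilon|x|$ on $\bx_j$.

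Let $\bx_i$ be an earlier arc, so that $\nabla\Psi(\bx_i)=c\,\dot\bx_i$ with $c=1+O(\epsilon)$. Integrate \eqref{eq:H} within $\Gamma_1$, at fixed $r$, from $\bx_i$ to $\bx_j$. By \eqref{eq:mean}, the mean of $a$ on this path is $c_{ij}+O(1/t)$. If $c_{ij}>0$, then $\be_\theta$ varies by $o(1)$ along the path. Hence in all cases
$$
\nabla\Psi(\bx_j)-\nabla\Psi(\bx_i)=(1+c_{ij})(\bx_j-\bx_i)+O(\epsilon|\bx_j-\bx_i|).
$$
The series $\bx_j-\bx_i$ has order $1+c_{ij}$, so the same formula holds for $\dot\bx_j-\dot\bx_i$. Therefore
$$
|\nabla\Psi(\bx_j)-c\,\dot\bx_j|\le C\epsilon|\bx_j(r)-\bx_i(r)|.
$$
The arcs are Lipschitz in $r$, so $|\bx_j(r)-\bx_i(r)|$ is comparable to the distance from $\bx_j(r)$ to the arc $\bx_i$. This is \eqref{eq:resid}.

Next take $\Gamma=\Gamma_1$, and let $Z$ consist of $0$ and all the arcs. Since $\bn=0$ on $Z\subset\Gamma_1$, the Lipschitz bound gives \eqref{eq:resid}. After this correction $\nabla\Psi$ is tangent to $\Gamma_1$ and to every arc.

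\medskip
\noindent{\it Step 4: The rate at which the gap closes.}

Let $X(x')$ be the horizontal part of $\nabla\Psi(x',f_1(x'))$. We claim that
\begin{equation}\label{eq:rate}
X\cdot\nabla\eta=\Big(\frac{\log\hat\eta}{\log r}+O(\epsilon)\Big)\eta .
\end{equation}
By \eqref{eq:H}, $X=x'+O(\epsilon r)$ and $\partial_\theta X=r(1+a)\be_\theta+O(\epsilon r)$. The function
$$
X\cdot\nabla\vartheta_j=r^{-1}X\cdot(\be_\theta-\dot\alpha_j\be_r)
$$
vanishes at $\theta=\alpha_j$, by Step 3. Its derivative in $\theta$ is $a+O(\epsilon)$. By \eqref{eq:mean} it therefore equals $(a_j+O(\epsilon))\vartheta_j$.

Write $q_j=A+B$ as in \eqref{eq:factor}, and put $\hat q=q_j+r^{2\Lambda}$. Since $a_j\vartheta_j^2=O(1/t)$, we obtain
$$
X\cdot\nabla q_j=2a_jA+2s_jB+O(\epsilon q_j),
$$
where the second term is absent if $\sigma_j\equiv0$. In that case $2a_j=\log\hat q/\log r+O(1/t)$. Otherwise $\hat q\le2q_j$, and $2a_j$ and $2s_j$ differ from $\log\hat q/\log r$ by at most $(\log(\hat q/A)+C)/t$ and $(\log(\hat q/B)+C)/t$, respectively. As $A\log(\hat q/A)\le\hat q$, and likewise for $B$, both cases give
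$$
X\cdot\nabla q_j=\Big(\frac{\log\hat q}{\log r}+O(\epsilon)\Big)q_j .
$$
Also $X\cdot\nabla\log(r^{2m}\mathcal U)=2m+O(\epsilon)$. So \eqref{eq:factor} gives \eqref{eq:rate} where $\eta\ne0$, and by continuity everywhere.

\medskip
\noindent{\it Step 5: Tangency to $\Gamma_2$.}

On the vertical segment from $x^*=(x',f_1)$ to $x=(x',f_2)$ we have $|\zeta|\le|\eta|\le C\hat\eta$. Hence $1+b=\log\hat\eta/\log r+O(1/t)$ there, and by \eqref{eq:H},
$$
\nabla\Psi(x)=\nabla\Psi(x^*)+\frac{\log\hat\eta}{\log r}\,\eta\,\be_n+O(\epsilon|\eta|).
$$
Take the scalar product with the normal $(-\nabla f_2,1)$. Tangency to $\Gamma_1$ gives $\nabla\Psi(x^*)\cdot(-\nabla f_2,1)=-X\cdot\nabla\eta$. By \eqref{eq:rate} the two main terms cancel, so
$$
|\bn(x)|\le C\epsilon|\eta|\le C\epsilon\dist(x,\Gamma_1).
$$
Lemma \ref{lem:corr}, with $\Gamma=\Gamma_2$ and $Z=\Gamma_1$, completes the construction for $n=3$.

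\medskip
If $n\ne3$, then $|\eta|\ge cr^m$; this is automatic for $n=2$. We use no arcs and take $a=0$, $\hat\eta=r^m$ and $Y=\Gamma_1$. Formula \eqref{eq:rate} follows from Euler's identity for the leading term of $\eta$, and the other steps are unchanged. This proves Proposition \ref{prop:psi}. \qed

\end{document}
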